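\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\rev}[1]{\overleftarrow{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{algo}{Algorithm}

\begin{document}

\title[Quantum samples from a cold start]{Rapid Preparation of Quantum Samples of Strongly Log-Concave Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the quantum state with amplitudes $\sqrt{\rho}$, for a strongly log-concave density $\rho\propto e^{-V}$ on $\R^d$ with condition number $\kappa$, can be prepared from a cold start with $\Ot(\kappa d^{1/4}+\kappa^{6/5}d^{1/5})$ queries to $V$ and $\nabla V$. The dependence on the accuracy is polylogarithmic. The best earlier cold-start bound known to us is $\Ot(\sqrt{\kappa}\,d)$, and the rate $d^{1/4}$ was available only to algorithms that are handed a warm quantum state. The main step is to run a contractive Hamiltonian Markov chain backwards in superposition, which turns one classical sample into a quantum sample.
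\end{abstract}

\maketitle

\section{Introduction}

Many quantum algorithms for search, counting and inference start from the \emph{quantum sample} $\ket{\rho}=\int\sqrt{\rho(x)}\,\ket{x}\,dx$ of a distribution $\rho$. Measuring this state gives an ordinary sample, but there is no known general way to go in the other direction. A classical sampler that is run in superposition leaves its output entangled with its random seed, and an efficient general method for removing this entanglement would imply $\mathsf{SZK}\subseteq\mathsf{BQP}$ \cite{AT}. It is therefore a basic problem to find out, for natural classes of targets, how cheaply quantum samples can be made.

In this paper we study the standard benchmark class, the strongly log-concave densities on $\R^d$ with condition number $\kappa$. For this class there is a large gap between warm and cold starts. Childs, Li, Liu, Wang and Zhang \cite{CLLWZ} prepare $\ket\rho$ with $\Ot(\sqrt\kappa\,d^{1/4})$ queries when they are given the quantum sample of a warm distribution. Without this help they use $\Ot(\sqrt\kappa\,d)$ queries. A warm quantum state is a strong resource, since the overlap of $\ket\rho$ with a Gaussian state can be exponentially small in $d$ even when $\kappa=2$. The usual way to obtain one is quantum simulated annealing \cite{WA}, and the annealing schedule alone has about $\sqrt d$ stages.

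We close this gap in the dimension. Our main result is an algorithm that prepares $\ket\rho$ from a cold start with $\Ot(\kappa d^{1/4}+\kappa^{6/5}d^{1/5})$ queries (see Theorem \ref{ThmMain}). For well-conditioned targets, this lowers the cost from $d$ to $d^{1/4}$, which is less than the number of stages in an annealing schedule. No assumption is made on third derivatives. For badly conditioned targets, we show that annealing itself can be carried out with $\Ot(\sqrt\kappa\,d^{3/4})$ queries (see Theorem \ref{ThmAnneal}), so the earlier cold-start bound is improved for every $\kappa$. Table \ref{TabCost} lists these bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Method & Start & Queries \\ \hline
Quantum walk \cite{CLLWZ} & warm quantum state & $\kappa^{1/2}d^{1/4}$ \\
Witten Laplacian filter \cite{LDCL} & warm quantum state & $\kappa^{1/2}d^{1/2}$ \\ \hline
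Annealed quantum walk \cite{CLLWZ} & cold & $\kappa^{1/2}d$ \\
Annealed projections (Theorem \ref{ThmAnneal}) & cold & $\kappa^{1/2}d^{3/4}$ \\
Reversed Hamiltonian chain (Theorem \ref{ThmMain}) & cold & $\kappa d^{1/4}+\kappa^{6/5}d^{1/5}$ \\ \hline
\end{tabular}
\medskip
\caption{Upper bounds on the cost of preparing $\ket\rho$, up to logarithmic factors.}\label{TabCost}
\end{table}

The proof rests on a coupling argument. Suppose that a Markov chain is driven by Gaussian variables $\omega$, and that any two copies driven by the same $\omega$ contract. After many steps, its endpoint is nearly a function of $\omega$ alone. Now run the chain \emph{backwards} in superposition, from a narrow wave packet placed at a classical sample. The algorithm ends up holding the starting point of the chain, together with $\omega$. The classical sample is tied only to the endpoint, and so only to $\omega$. The register that holds the starting point is left in a nearly pure state, which is the quantum sample of the stationary distribution.

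The connection between couplings and quantum samples appears in the work of Temme and Wocjan \cite{TW} on finite chains. To use it here, we need a chain with three properties at step size about $d^{-1/4}$. It must contract under shared noise, which we would not expect of a chain with Metropolis rejections. It must remain close to stationarity in total variation. Finally, the conditional law of its noise given its output must be cheap to prepare coherently. Most of the paper is devoted to constructing such a chain.

\subsection{Preliminary Notation}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for Hilbert space and operator norms. The letters $C,c$ denote positive universal constants that may change from line to line. The notation $\Ot$ hides a fixed power of $\log(\kappa d/\epsilon)$, where $\epsilon$ is the accuracy.

\subsubsection{Distributions and Distances}

We identify a distribution with its density when it has one. We write $\gamma$ for the standard Gaussian in any dimension, and $\gamma_\beta$ for the centered Gaussian with covariance $\beta^2I$. The total variation distance is $\TV(P,Q)=\sup_A|P(A)-Q(A)|$. The Hellinger distance is $\dH(P,Q)=\|\sqrt P-\sqrt Q\|$, with densities taken with respect to any dominating measure. Recall that $\dH^2$ is jointly convex and is bounded by each of $2\TV$, $\KL$ and $\chi^2$. Also,
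\begin{equation}\label{EqShift}
\dH\bigl(\gamma_\beta(\cdot-u),\gamma_\beta(\cdot-u')\bigr)\le |u-u'|/(2\beta).
\end{equation}
If $\nu$ is $\alpha$-strongly log-concave on $\R^d$ with mode $x_*$, then $\E_\nu|x-x_*|^2\le d/\alpha$. Moreover, $\nu$ satisfies the Poincar\'e, Talagrand and logarithmic Sobolev inequalities \cite{BGL}
\begin{equation}\label{EqFunctional}
\mathrm{Var}_\nu f\le\frac1\alpha\E_\nu|\nabla f|^2,\qquad
\frac\alpha2W_2(P,\nu)^2\le\KL(P\,\|\,\nu)\le\frac1{2\alpha}\E_P\Bigl|\nabla\log\frac P\nu\Bigr|^2 .
\end{equation}

\subsubsection{Quantum Queries}

As in \cite{CLLWZ}, a register that holds a vector in $\R^n$ has state space $L^2(\R^n)$, and a query evaluates $V$ and $\nabla V$ in superposition. Operations that do not depend on $V$ are not counted. We use the oracle only in the usual compute--use--uncompute pattern. That is, if $f(z)$ can be computed from a register $z$ with $k$ evaluations, then a unitary on other registers that is controlled by $f(z)$ costs $2k$ queries. For example, this is the cost of the shear $(z,u)\mapsto(z,u+f(z))$.

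An operator $T$ with $\|T\|\le1$ is \emph{block-encoded at cost $q$} if $T=W_2^*\,\mathcal U\,W_1$, where $\mathcal U$ is a unitary circuit with $q$ queries and $W_1,W_2$ append ancillas in fixed states. Running the circuit on $\psi$ and testing the output ancillas \emph{succeeds} with probability $\|T\psi\|^2$, and then leaves the state $T\psi/\|T\psi\|$. Adjoints have the same cost, and costs add under composition.

\subsection{Assumptions}

\begin{assumption}[Strong Log-Concavity]\label{AssumeMain}
The target is $\rho\propto e^{-V}$, where $V\in C^2(\R^d)$ satisfies $\kappa^{-1}I\preceq\nabla^2V\preceq I$ for a known $\kappa\ge1$. Moreover, $V(0)=0$ and $\nabla V(0)=0$.
\end{assumption}

The upper bound on the Hessian is a choice of scale. The condition at the origin is the usual meaning of a cold start, and it is not restrictive. If $|\nabla V(x_0)|\le\delta$, then subtracting $\nabla V(x_0)\cdot x$ from $V$ moves the minimizer to $x_0$ and, by \eqref{EqFunctional}, changes $\ket\rho$ by at most $\sqrt\kappa\,\delta$. Accelerated gradient descent finds such a point in $\sqrt\kappa$ steps, up to a factor logarithmic in $\kappa$, $1/\delta$ and the initial gradient.

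\subsection{Main Results}

We say that an algorithm \emph{prepares $\ket\rho$ with error $\epsilon$} if the density operator $\varsigma$ of its output register satisfies $\bra\rho\varsigma\ket\rho\ge1-\epsilon$.

\begin{thm}[Quantum Samples From a Cold Start]\label{ThmMain}
Let Assumption \ref{AssumeMain} hold and let $0<\epsilon\le\frac12$. There is a quantum algorithm that prepares $\ket\rho$ with error $\epsilon$ and makes
\[
\Ot\bigl(\kappa\,d^{1/4}+\kappa^{6/5}d^{1/5}\bigr)
\]
queries on every run. In particular, the cost is $\Ot(\kappa d^{1/4})$ when $\kappa\le d^{1/4}$.
\end{thm}

\begin{thm}[Badly Conditioned Targets]\label{ThmAnneal}
Under the same conditions, $\ket\rho$ can be prepared with error $\epsilon$ using $\Ot(\sqrt\kappa\,d^{3/4})$ queries.
\end{thm}

Both theorems are proved in Section \ref{SecProofs}.

\begin{remark}[Finite Precision]
Both bounds remain true for an oracle whose arguments and answers are rounded to sufficiently many bits. Indeed, our circuits have bounded length, and each gate is a strongly continuous function of the oracle's answers. By dominated convergence, the output state is continuous under locally uniform convergence of the oracle. By the Arzel\`a--Ascoli theorem, the potentials in Assumption \ref{AssumeMain} form a precompact subset of $C^1_{\mathrm{loc}}$. The effect of rounding therefore tends to zero uniformly in $V$. We do not bound the number of bits or of elementary gates.
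\end{remark}

\subsection{The Hamiltonian Chain}\label{SecChain}

We work on phase space, with points $z=(x,p)\in\R^{2d}$, Hamiltonian $H(z)=V(x)+\frac12|p|^2$ and Gibbs measure $\mu=\rho\otimes\gamma\propto e^{-H}$. Fix a step size $0<s\le\frac14$, and change variables by
\[
\Theta(x,p)=(y,v),\qquad y=x+sp,\qquad v=s\nabla V(y)-p .
\]
This map preserves volume, and $x=y-s^2\nabla V(y)+sv$. Expanding $|p|^2$ shows that, when $z\sim\mu$, the conditional law of $v$ given $y$ is
\begin{equation}\label{EqNu}
\nu_y(v)\propto e^{-|v|^2/2-r_y(v)},\qquad r_y(v)=V\bigl(y-s^2\nabla V(y)+sv\bigr)-s\nabla V(y)\cdot v .
\end{equation}

One step of our chain keeps $y$ fixed and runs Hamiltonian dynamics for $\nu_y$ for half a period, with a fresh Gaussian momentum $g$. This sends $v$ to approximately $-v$. The dynamics are discretized with very few force evaluations, placed according to the following rule. It is proved in Appendix \ref{AppQuad}.

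\begin{lemma}[Quadrature]\label{LemQuad}
There are times $0<t_1<\dots<t_J<\pi$ and weights $b_i>0$, with $J\le C\log^2(1/s)$ and $\sum_ib_i\le7$, such that the numbers $c_i=b_i\sin t_i$ satisfy $\sum_ic_i=2$ and
\[
\Bigl|\sum_{i=1}^Jc_i\cos^kt_i-\int_{-1}^1\alpha^k\,d\alpha\Bigr|\le s^2\qquad\text{for every integer }k\ge0 .
\]
\end{lemma}

Set $a=(1+4s)^{-1}$, $\sigma=\sqrt{1-a^2}$ and $t_0=0$. To \emph{rotate $(v,g)$ by $t$} is to replace it with $(v\cos t+g\sin t,\ g\cos t-v\sin t)$.

\begin{algo}[One Step of the Chain]\label{AlgStep}
The input is $z=(x,p)\in\R^{2d}$ and $\omega=(g,\xi)\in\R^{2d}$.
\begin{enumerate}
\item Set $(y,v)=\Theta(x,p)$.
\item For $i=1,\dots,J$: rotate $(v,g)$ by $t_i-t_{i-1}$, and then set $g\leftarrow g-b_i\nabla r_y(v)$.

After the loop, rotate $(v,g)$ by $\pi-t_J$.
\item Set $\xi\leftarrow\xi-\sigma^{-1}(1-a)\nabla r_y(v)$, and then $(v,\xi)\leftarrow(av+\sigma\xi,\ a\xi-\sigma v)$.
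\item Set $p'=v-s\nabla V(y)$ and $x'=y+sp'$. Output $z'=(x',p')$ and $\omega'=(g,\xi)$.
\end{enumerate}
\end{algo}

Write $(z',\omega')=\Phi(z,\omega)$ and $z'=F(z,\omega)$. Write $(v',\omega')=S_y(v,\omega)$ for the map given by Steps 2 and 3. Step 4 says that $\Theta(x',-p')=(y,v')$. Thus $\Phi$ is a composition of shears and orthogonal maps. It is a volume-preserving $C^1$ bijection, and the unitary $\psi\mapsto\psi\circ\Phi$ costs $O(J)$ queries.

Let $K(z,\cdot)$ be the law of $F(z,\omega)$ for $\omega\sim\gamma$. The density $\mu K$ is a marginal of $(\mu\otimes\gamma)\circ\Phi^{-1}$, and so it is positive. The \emph{reversed step} is the isometry $U:L^2(\R^{2d})\to L^2(\R^{2d}\times\R^{2d})$ given by
\begin{equation}\label{EqU}
(U\psi)(z,\omega)=\sqrt{\mu(z)\gamma(\omega)}\;\frac{\psi}{\sqrt{\mu K}}\bigl(F(z,\omega)\bigr).
\end{equation}
Equivalently, given $z'$, it appends the quantum sample of the conditional law of $\omega'$ under $(\mu\otimes\gamma)\circ\Phi^{-1}$, and then undoes Algorithm \ref{AlgStep}.

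The full algorithm is as follows. Its parameters are fixed in Section \ref{SecProofs}.

\begin{algo}[Preparation of $\ket\rho$]\label{AlgMain}
The parameters are $s$, a number of steps $N$, and a width $\beta$.
\begin{enumerate}
\item Run the chain $K$ classically for $N$ steps from the origin. Call the result $\hat z$.
\item Prepare the wave packet $\psi_{\hat z}=\sqrt{\gamma_\beta(\cdot-\hat z)}$ in a register $z$.
\item Apply an approximation of $U$ to the register $z$, $N$ times. Set aside each new register $\omega$.
\item Apply an approximation of the projection $\ket\rho\bra\rho$ to the register $x$. If all block-encodings have succeeded, output this register. Otherwise start again.
\end{enumerate}
\end{algo}

\subsection{Literature Review}

Quantum walks \cite{Sz} allow one to project onto a quantum sample, and annealing \cite{AT,WA} chains such projections together. This is the method of \cite{CLLWZ}. Leng, Ding, Chen and Lin \cite{LDCL} build the projection from the Witten Laplacian. They also propose a Lindblad evolution as a source of warm states; its relaxation rate in one dimension is determined in \cite{BZ}. Liu, Wang and Ji \cite{LWJ} study potentials with local structure, in a different oracle model.

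The closest conceptual predecessor of our work is \cite{TW}, which turns a coupling of a finite Markov chain into a quantum channel whose fixed point is the quantum sample and whose convergence is governed by the coupling time. A related link between synchronization and asymptotic completeness was found in \cite{GKL}. What we add is a version for chains that contract without coalescing and are only approximately stationary, the use of a classical sample to keep the whole analysis near stationarity, and a chain whose reversal is cheap.

Several ingredients come from classical sampling. Dimension-free contraction of Hamiltonian Monte Carlo under shared momenta is due to Mangoubi and Smith \cite{MS}. We use this coupling, with a twisted norm of the kind used for underdamped Langevin dynamics in \cite{CCBJ}. The pair $(x,y)$ is that of the proximal sampler \cite{LST,CCSW}, and the fact that $\nu_y$ is within reach of rejection sampling at $s\approx d^{-1/4}$ goes back to \cite{FYC}. Reflection of the auxiliary variable followed by a conditional half-turn is the basis of the samplers in \cite{CCLZa,YGC}. The absorption of centered errors by Gaussian noise is used, for instance, in \cite{DNR}.

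Ordinary samples can now be drawn with $\Ot(\kappa^{7/6}d^{1/6}+\kappa^{1/2}d^{1/4})$ queries \cite{CCLZb}, and with $d^{o(1)}$ queries when $\kappa=2$ and the accuracy is fixed \cite{OAI}. These algorithms do not produce $\ket\rho$, and we claim no speedup for ordinary sampling.

\subsection{Paper Overview}

Section \ref{SecTech} first shows that the chain contracts and is nearly stationary in both directions of time. It then constructs two quantum subroutines. Section \ref{SecProofs} proves the main theorems, and Section \ref{SecDisc} lists some open problems. Two elementary lemmas are proved in the appendices.

\section{Technical Results}\label{SecTech}

Assumption \ref{AssumeMain} is in force from now on.

\subsection{Basic Estimates}

Put $\ell_y=s|\nabla V(y)|$. By the \emph{exact flow} we mean the Hamiltonian flow of $\frac12|v|^2+r_y(v)+\frac12|g|^2$.

\begin{lemma}\label{LemBasic}
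With notation as above:
\begin{enumerate}
\item $\E_\mu|\nabla H|^2\le2d$, and $\mu\bigl(|\nabla H|^2>4(d+\Lambda)\bigr)\le e^{-\Lambda}$ for all $\Lambda>0$.
\item If $z=(x,p)$ and $(y,v)=\Theta(x,\pm p)$, then $\ell_y\le|\nabla H(z)|$ and $|v|\le2|\nabla H(z)|$.
\item We have $0\preceq\nabla^2r_y\preceq s^2I$ and $|\nabla r_y(v)|\le s^2(|v|+\ell_y)$.
\item Consider $S_y$, $S_y^{-1}$, any initial segment of the operations defining $S_y$, or the exact flow up to a time $t\le\pi$. Each has the form $w\mapsto Ow+e(w)$, where $O$ is the orthogonal map obtained by setting $r_y=0$, and
\[
\mathrm{Lip}(e)\le Cs^2,\qquad|e(w)|\le Cs^2(|w|+\ell_y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\nabla^2H\preceq I$, we have $-H(z)+\theta\cdot\nabla H(z)\le-H(z-\theta)+|\theta|^2/2$. Hence $\E_\mu e^{\theta\cdot\nabla H}\le e^{|\theta|^2/2}$. Expanding at $\theta=0$ gives the first claim. Averaging over $\theta\sim N(0,\frac12I_{2d})$ gives $\E_\mu e^{|\nabla H|^2/4}\le2^d$, and Markov's inequality gives the second.

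(2) This follows from $|\nabla V(y)|\le|\nabla V(x)|+s|p|$ and $|v|\le|p|+\ell_y$.

(3) Both bounds follow from the formula
\begin{equation}\label{EqGradR}
\nabla r_y(v)=s\bigl[\nabla V\bigl(y-s^2\nabla V(y)+sv\bigr)-\nabla V(y)\bigr].
\end{equation}

(4) The discrete maps are compositions of rotations and of kicks by $\pm b\nabla r_y$. The weights $b$ sum to at most $8$, because $(1-a)/\sigma\le1$. By part (3), a kick of weight $b$ adds a function with Lipschitz constant at most $bs^2$ and size at most $bs^2(|w|+\ell_y)$. The claim follows from the discrete Gr\"onwall inequality in the rotating frame. For the exact flow, use the continuous Gr\"onwall inequality.
\end{proof}

\subsection{Contraction}

Define the quadratic form $\mathcal N(x,p)=|x+(s+\frac12)p|^2+|\frac12p|^2$. It satisfies $c|z|^2\le\mathcal N(z)\le C|z|^2$.

\begin{lemma}[Contraction Under Shared Noise]\label{LemContract}
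If $\kappa s^4\le c$, then for all $z_1,z_2$ and $\omega$,
\[
\mathcal N\bigl(F(z_1,\omega)-F(z_2,\omega)\bigr)\le\Bigl(1-\frac{s}{16\kappa}\Bigr)\mathcal N(z_1-z_2).
\]
\end{lemma}

\begin{proof}
In Algorithm \ref{AlgStep}, let $v$ denote the value set in Step 1, let $v_i$ be the value at the $i$th kick of Step 2, and let $v_{J+1}$ be the value at the end of Step 2. Then
\begin{equation}\label{EqHalfTurn}
v_{J+1}=-v-\sum_{i=1}^Jc_i\nabla r_y(v_i),\qquad v'=av_{J+1}-(1-a)\nabla r_y(v_{J+1})+\sigma\xi .
\end{equation}
Put $x_i=y-s^2\nabla V(y)+sv_i$. Put $\lambda_i=ac_i/(1+a)$ for $i\le J$ and $\lambda_{J+1}=(1-a)/(1+a)$; these weights are positive and sum to one. When we substitute \eqref{EqGradR} into \eqref{EqHalfTurn} and apply Step 4, the multiples of $\nabla V(y)$ cancel. This leaves
\begin{equation}\label{EqRecursion}
p'=ap-(1+a)s\sum_{i=1}^{J+1}\lambda_i\nabla V(x_i)+\sigma\xi,\qquad x'+sp'=y+2sp'.
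\end{equation}

It suffices to prove the bound for the derivative of $F$ in $z$. We denote derivatives along a tangent vector $\dot z$ by a dot. We have $|\dot v|\le|\dot p|+s|\dot y|$. By \eqref{EqGradR}, the derivative of $\nabla r_y(v_i)$ has norm at most $2s|\dot y|+s^2|\dot v_i|$. Gr\"onwall's inequality gives $|\dot v_i|\le C(|\dot p|+s|\dot y|)$, and so
\begin{equation}\label{EqSpread}
\eta:=\max_i|\dot x_i-\dot y|\le C\bigl(s|\dot p|+s^2|\dot y|\bigr).
\end{equation}
Let $A_i=\nabla^2V(x_i)$, $G=\sum_i\lambda_iA_i\dot x_i$ and $D=\sum_i\lambda_i\,\dot x_i\cdot A_i\dot x_i$. Since $A_i^2\preceq A_i$, we have $\sum_i\lambda_i|A_i\dot x_i|^2\le D$. Together with $A_i\succeq\kappa^{-1}I$, this gives
\begin{equation}\label{EqCoco}
|G|^2\le D,\qquad\dot y\cdot G\ge D-\eta\sqrt D,\qquad D\ge\frac{|\dot y|^2}{2\kappa}-\eta^2 .
\end{equation}

Set $u=\frac12\dot p$ and $w=\dot y+u$, so that $\mathcal N(\dot z)=|w|^2+|u|^2$. Set $b=s(1+2s)$. By \eqref{EqRecursion} and the identity $2s+\frac12=\frac1{2a}$, one step replaces $w$ with $w-bG$ and $u$ with $a(u-bG)$. Therefore
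\begin{align*}
\mathcal N(\dot z')-\mathcal N(\dot z)
&=-(1-a^2)|u|^2-2b\bigl(\dot y+(1+a^2)u\bigr)\cdot G+(1+a^2)b^2|G|^2\\
&\le-(1-a^2)|u|^2-2bD+2b(\eta+2|u|)\sqrt D+2b^2D\\
&\le-(1-a^2-5b)|u|^2-b(1-2b)D+5b\eta^2 .
\end{align*}
In the last line we used $2(\eta+2|u|)\sqrt D\le D+5\eta^2+5|u|^2$. Now $1-a^2=8s+O(s^2)$ and $b=s+O(s^2)$. For small $s$, the last bound in \eqref{EqCoco} gives
\[
\mathcal N(\dot z')-\mathcal N(\dot z)\le-2s|u|^2-\frac s{4\kappa}|\dot y|^2+7s\eta^2 .
\]
By \eqref{EqSpread} and $\kappa s^4\le c$, the right side is at most $-s|u|^2-\frac s{8\kappa}|\dot y|^2$. Since $\mathcal N(\dot z)\le2|\dot y|^2+3|u|^2$, the lemma follows.
\end{proof}

\subsection{Error Bounds for One Step}

We compare $K$ to an ideal kernel $K_*$, obtained by making two changes to Algorithm \ref{AlgStep}. Step 2 is replaced by the exact flow for time $\pi$. Step 3 is replaced by running the diffusion
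\begin{equation}\label{EqDiffusion}
dX_t=-\bigl(X_t+\nabla r_y(X_t)\bigr)dt+\sqrt2\,dB_t
\end{equation}
from the current value of $v$ for time $\tau=\log(1/a)\le4s$. Both new steps preserve $\nu_y$, and $\mu$ is even in $p$. Hence $\mu K_*=\mu$.

Step 2 does not follow individual trajectories of the exact flow closely. The point of the next proof is that it is accurate after averaging over $g$, and that the remaining centered error is hidden by the noise in Step 3.

\begin{lemma}[Local Error]\label{LemLocal}
We have $\E_{z\sim\mu}\,\dH^2\bigl(K(z,\cdot),K_*(z,\cdot)\bigr)\le Cs^6d$.
\end{lemma}

\begin{proof}
We may assume that $s^6d\le c$. Let $(y,v)=\Theta(z)$ and write $r=r_y$. By Lemma \ref{LemBasic},
\begin{equation}\label{EqMoments}
\E\bigl(|v|^2+\ell_y^2\bigr)\le10d .
\end{equation}
Given $y$, the output $z'$ is a function of $v'$, so it suffices to compare the laws of $v'$ given $(y,v)$. Let $u=v_{J+1}$, and let $u_*$ be the position at time $\pi$ of the exact flow started at $(v,g)$. Put $m(u)=au-(1-a)\nabla r(u)$, which is a $1$-Lipschitz map. Under $K$ we have $v'=m(u)+\sigma\xi$. We pass to $K_*$ in three steps.

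\emph{Freezing the drift.} If $\nabla r(X_t)$ is replaced by $\nabla r(X_0)$ in \eqref{EqDiffusion}, then the solution at time $\tau$ has the law of $m(X_0)+\sigma\xi$. Take $X_0=u_*$, which has law $\nu_y$ given $y$. The diffusion \eqref{EqDiffusion} is then stationary and reversible, so $\E|X_t-X_0|^2\le2dt$. By Girsanov's theorem and convexity, the expected squared Hellinger distance between the law of $v'$ under $K_*$ and the law of $m(u_*)+\sigma\xi$ is at most
\[
\frac14\int_0^\tau\E|\nabla r(X_t)-\nabla r(X_0)|^2\,dt\le4s^6d .
\]

\emph{Removing the fluctuations.} Let $n:\R^d\to\R^d$ be $\lambda$-Lipschitz with $\E\,n(g)=0$ and $\lambda<1$. Gaussian concentration gives $\E e^{\theta\cdot n(g)}\le e^{\lambda^2|\theta|^2/2}$. Using this twice, with $g,\bar g,\xi$ independent standard Gaussians,
\[
1+\chi^2\bigl(\mathrm{Law}(n(g)+\xi)\,\|\,\gamma\bigr)=\E e^{n(g)\cdot n(\bar g)}
\le\E e^{\lambda^2|n(g)|^2/2}=\E e^{\lambda\xi\cdot n(g)}\le(1-\lambda^4)^{-d/2}.
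\]
For fixed $(y,v)$, both $u$ and $u_*$ are $Cs^2$-Lipschitz in $g$. This follows from Lemma \ref{LemBasic}(4), because rotation by $\pi$ sends $v$ to $-v$. Since $\sigma^2\ge2s$, we may take $n=(m(u)-\E_gm(u))/\sigma$ and $\lambda=Cs^{3/2}$. Thus the law of $m(u)+\sigma\xi$ is within $Cs^6d$ of $N(\E_gm(u),\sigma^2I)$ in squared Hellinger distance. The same holds with $u_*$ in place of $u$.

\emph{Comparing the means.} Let $v(t)$ be the position along the exact flow. Duhamel's formula gives $u_*=-v-\int_0^\pi\sin t\,\nabla r(v(t))\,dt$. In this formula and in \eqref{EqHalfTurn}, replace $v(t)$ by $v\cos t+g\sin t$ and $v_i$ by $v\cos t_i+g\sin t_i$. By Lemma \ref{LemBasic}, this changes $u_*$ and $u$ by at most $Cs^4(|v|+|g|+\ell_y)$. The same bound holds for $|\nabla r(u)-\nabla r(u_*)|$. Therefore
\begin{equation}\label{EqMeans}
\bigl|\E_g[m(u)-m(u_*)]\bigr|\le|\mathcal B(v)|+Cs^4\bigl(|v|+\sqrt d+\ell_y\bigr),
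\end{equation}
where
\[
\mathcal B=\sum_{i=1}^Jc_iM_{\cos t_i}\nabla r-\int_{-1}^1M_\alpha\nabla r\,d\alpha,\qquad
M_\alpha f(v)=\E f\bigl(\alpha v+\sqrt{1-\alpha^2}\,g\bigr).
\]
The Mehler operator $M_\alpha$ multiplies Hermite polynomials of degree $k$ by $\alpha^k$. So Lemma \ref{LemQuad} gives $\|\mathcal B\|_{L^2(\gamma)}\le s^2\|\nabla r\|_{L^2(\gamma)}$. Next, $\mathcal B$ is $4s^2$-Lipschitz. Since $\nu_y$ is $1$-strongly log-concave, \eqref{EqFunctional} gives $W_2(\gamma,\nu_y)\le\|\nabla r\|_{L^2(\gamma)}$. Hence
\[
\|\mathcal B\|_{L^2(\nu_y)}\le5s^2\|\nabla r\|_{L^2(\gamma)}\le5s^4(\sqrt d+\ell_y).
\]
By \eqref{EqMoments}, the left side of \eqref{EqMeans} has mean square at most $Cs^8d$. By \eqref{EqShift}, the expected squared Hellinger distance between the two Gaussians of the previous step is at most $Cs^8d/\sigma^2\le Cs^7d$. The triangle inequality completes the proof.
\end{proof}

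\subsection{Time Reversal}\label{SecReversal}

We need the local errors to add in squares. This is a form of the subadditivity of Hellinger distance \cite{Jay}, and a proof is included in Appendix \ref{AppPaths}.

\begin{lemma}\label{LemPaths}
Let $P_1,P_2$ be the laws of $N$ steps of two Markov chains with kernels $K_1,K_2$, both started from $\mu$. If $\mu K_1=\mu$, then
\[
\TV(P_1,P_2)\le11\Bigl(N\,\E_{z\sim\mu}\,\dH^2\bigl(K_1(z,\cdot),K_2(z,\cdot)\bigr)\Bigr)^{1/2}.
\]
\end{lemma}

For $\boldsymbol\omega=(\omega_1,\dots,\omega_N)$, define $Z_n=Z_n(z,\boldsymbol\omega)$ by $Z_0=z$ and $Z_n=F(Z_{n-1},\omega_n)$. Let $\zeta=\mu K/\mu$, and define
\[
P(z,\boldsymbol\omega)=\mu(z)\prod_{n=1}^N\gamma(\omega_n),\qquad
Q(z,\boldsymbol\omega)=\frac{P(z,\boldsymbol\omega)}{\prod_{n=1}^N\zeta(Z_n)} .
\]
Write $P^Z$ and $Q^Z$ for the induced laws of the path $(Z_0,\dots,Z_N)$. Write $P_*$ for the law of a stationary path of $K_*$.

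\begin{lemma}[Forward and Reversed Paths]\label{LemReverse}
The function $Q$ is a probability density, and
\[
\TV(P^Z,P_*)+\TV(P,Q)\le C\sqrt{Ns^6d}.
\]
\end{lemma}

\begin{proof}
The bound on the first term follows from Lemmas \ref{LemLocal} and \ref{LemPaths}. For the second, define reversed kernels by
\begin{align*}
\Gamma&:=\mu(dz)K(z,dz')=\zeta(z')\mu(dz')\rev K(z',dz),\\
\Gamma_*&:=\mu(dz)K_*(z,dz')=\mu(dz')\rev{K}_*(z',dz).
\end{align*}
Applying the first identity $N$ times gives $Q^Z=\mu(dz_N)\prod_n\rev K(z_n,dz_{n-1})$. In particular, $Q$ has mass one. In the same way, $P_*=\mu(dz_N)\prod_n\rev K_*(z_n,dz_{n-1})$, and $\rev K_*$ preserves $\mu$.

Let $\Gamma'=\mu(dz')\rev K(z',dz)$. Then $\dH(\Gamma',\Gamma)=\dH(\mu,\mu K)\le\dH(\Gamma_*,\Gamma)$, since passing to marginals does not increase $\dH$. Therefore
\[
\E_{z'\sim\mu}\,\dH^2\bigl(\rev K_*(z',\cdot),\rev K(z',\cdot)\bigr)=\dH^2(\Gamma_*,\Gamma')\le4\,\dH^2(\Gamma_*,\Gamma)\le Cs^6d .
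\]
Lemma \ref{LemPaths}, applied in reversed time, gives $\TV(Q^Z,P_*)\le C\sqrt{Ns^6d}$. Finally, $Q/P$ is a function of the path, so $\TV(P,Q)=\TV(P^Z,Q^Z)$.
\end{proof}

\subsection{Preparing Nearly Gaussian States}

We use the singular value transformation of Gily\'en, Su, Low and Wiebe. For an even polynomial $\mathsf p(t)=\mathsf r(t^2)$, put $\mathsf p[T]=\mathsf r(T^*T)$. For an odd polynomial $\mathsf p(t)=t\,\mathsf r(t^2)$, put $\mathsf p[T]=T\,\mathsf r(T^*T)$.

\begin{lemma}[{\cite[Corollary 18, Lemmas 22 and 25]{GSLW}}]\label{LemQSVT}
Let $\mathsf p$ be an even or odd real polynomial of degree $n$, with $|\mathsf p|\le1$ on $[-1,1]$.
\begin{enumerate}
\item If $T$ is block-encoded at cost $q$, then $\mathsf p[T]$ is block-encoded at cost $O(nq)$.
\item If $\|T\|,\|T'\|\le1$, then $\|\mathsf p[T]-\mathsf p[T']\|\le Cn\|T-T'\|^{1/2}$.
\item For each $\Lambda\ge1$ there is an odd polynomial $\mathsf p_\Lambda$ of this kind, of degree $O(\Lambda)$, with $\mathsf p_\Lambda\ge1-e^{-\Lambda}$ on $[\frac15,1]$.
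\end{enumerate}
\end{lemma}

These facts hold on any Hilbert space. Part (1) is an algebraic identity for a unitary and two projections, and part (2) follows by applying it to the standard unitary dilations of $T$ and $T'$.

The next lemma is a form of quantum rejection sampling \cite{ORR}. It does not require the normalizing constant, and it leaves no record of the control register behind.

\begin{lemma}[Conditional Preparation]\label{LemPrep}
Let $\Lambda\ge8$. Let $E_\theta\in C^1(\R^n)$ be a family of functions indexed by a control register $\theta$, with $E_\theta(\omega)$ computable in $k$ queries. There is an operator $\psi(\theta)\mapsto\psi(\theta)\phi_\theta(\omega)$, block-encoded at cost $O(k\Lambda)$, with the following property. For every $\theta$ such that
\begin{equation}\label{EqPrepCond}
|\nabla E_\theta(\omega)|\le\lambda(|\omega|+R)\ \text{ for all }\omega,\qquad\text{with }R\ge\sqrt n\text{ and }4\lambda R\Lambda\le1,
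\end{equation}
the vector $\phi_\theta$ is within $Ce^{-\Lambda/2}$ of the quantum sample of the density proportional to $e^{-E_\theta}\gamma$.
\end{lemma}

\begin{proof}
Add a second control register $\bar\omega\in\R^n$. By preparing $\sqrt\gamma$ and rotating a qubit, we block-encode at cost $O(k)$ the operator $T$ that appends the vector
\[
u_{\theta,\bar\omega}(\omega)=\min\bigl\{1,\ e^{-(E_\theta(\omega)-E_\theta(\bar\omega)+2)/2}\bigr\}\sqrt{\gamma(\omega)} .
\]
Then $\mathsf p_\Lambda[T]$ appends $\mathsf p_\Lambda(\|u\|)\,u/\|u\|$, where $u=u_{\theta,\bar\omega}$. Treat $\bar\omega$ as an ancilla that is prepared in, and tested against, the state $\sqrt\gamma$. The resulting operator appends
\[
\phi_\theta=\E_{\bar\omega\sim\gamma}\bigl[\mathsf p_\Lambda(\|u\|)\,u/\|u\|\bigr].
\]

Suppose that \eqref{EqPrepCond} holds, and put $f=E_\theta-\E_\gamma E_\theta$. The Maurey--Pisier inequality \cite{Pis} states that $\E_\gamma e^{h}\le\E_\gamma e^{\pi^2|\nabla h|^2/8}$ for centered $h$. It gives
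\[
\E_\gamma e^{\pm\Lambda f}\le\E_\gamma\exp\Bigl(\frac3{16}\Bigl(1+\frac{|\omega|^2}n\Bigr)\Bigr)=e^{3/16}\Bigl(1-\frac3{8n}\Bigr)^{-n/2}\le2 .
\]
Hence $\gamma(|f|>1)\le4e^{-\Lambda}$ and $\E_\gamma[e^{-f}\mathbf 1_{f<-1}]\le2e^{1-\Lambda}$.

If $|f(\bar\omega)|\le1$, then the truncation in $u$ only matters where $f(\omega)<-1$. In this case
\[
u=e^{(f(\bar\omega)-2)/2}\bigl(e^{-f/2}\sqrt\gamma+u'\bigr),\qquad\|u'\|^2\le2e^{1-\Lambda}.
\]
By Jensen's inequality, $\|e^{-f/2}\sqrt\gamma\|\ge1$. So $\|u\|\ge e^{-3/2}(1-\|u'\|)\ge\frac15$, and $\mathsf p_\Lambda(\|u\|)u/\|u\|$ is within $Ce^{-\Lambda/2}$ of the desired state. The other values of $\bar\omega$ contribute at most $8e^{-\Lambda}$ to the error.
\end{proof}

To restrict attention to controls that satisfy \eqref{EqPrepCond}, we use the continuous cutoff
\[
\varphi(t)=\min\Bigl\{1,\ \Bigl(2-\frac{t^2}{4(d+\Lambda)}\Bigr)_+\Bigr\},\qquad\chi(z)=\varphi(|\nabla H(z)|).
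\]
We also write $\chi$ for multiplication by this function.

\begin{lemma}[Cost of a Reversed Step]\label{LemStep}
If $\Lambda\ge C$ and $s\le d^{-1/4}/\Lambda$, then an operator within $Ce^{-\Lambda/2}$ of $U\chi$ is block-encoded at cost $O(J\Lambda)$.
\end{lemma}

\begin{proof}
Given $z'$, put $(y,v')=\Theta(x',-p')$. For $w'=(v',\omega')$, write $w=(v,\omega)=S_y^{-1}(w')$. By \eqref{EqNu}, the conditional density of $\omega'$ given $z'$ under $(\mu\otimes\gamma)\circ\Phi^{-1}$ is proportional to $e^{-E_{z'}}\gamma$, where
\[
E_{z'}(\omega')=r_y(v)+\tfrac12|w|^2-\tfrac12|w'|^2 .
\]
This can be computed in $O(J)$ queries. By Lemma \ref{LemBasic}(4), $w=Ow'+e(w')$. The gradient of $\frac12|w|^2-\frac12|w'|^2$ with respect to $w'$ is $O^\top e+(De)^\top w$. Using Lemma \ref{LemBasic}(3) for the remaining term, we get
\[
|\nabla E_{z'}(\omega')|\le Cs^2\bigl(|\omega'|+|v'|+\ell_y\bigr).
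\]
Where $\chi(z')>0$, Lemma \ref{LemBasic}(2) gives $|v'|+\ell_y\le R:=9\sqrt{d+\Lambda}$. Since $s^2R\Lambda\le C\Lambda^{-1/2}$, condition \eqref{EqPrepCond} holds there with $n=2d$ and $\lambda=Cs^2$. So we multiply by $\chi$, apply Lemma \ref{LemPrep}, and apply the unitary $\psi\mapsto\psi\circ\Phi$.
\end{proof}

\subsection{Projection Onto the Target}

Let $\Pi=\ket\rho\bra\rho$.

\begin{lemma}[Approximate Projection]\label{LemFilter}
For $0<\epsilon\le\frac12$, an operator within $\epsilon$ of $\Pi$ is block-encoded at cost $O(\sqrt\kappa\,d^{1/4}\log^3(\kappa d/\epsilon))$.
\end{lemma}

\begin{proof}
In this proof only, take $\Lambda=C\log(\kappa d/\epsilon)$ with $C$ large, and $s=d^{-1/4}/\Lambda$. Let $\rho_s=\rho*\gamma_s$ be the law of $y$ under $\mu$. Define a contraction $A$ on $L^2(\R^d)$ by
\[
(A\psi)(y)=\int\sqrt{\nu_y(v)}\;(\psi\otimes\sqrt\gamma)\bigl(\Theta^{-1}(y,v)\bigr)\,dv .
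\]
Then $A(f\sqrt\rho)=\E_\mu[f(x)\mid y]\,\sqrt{\rho_s}$. So $A\sqrt\rho=\sqrt{\rho_s}$ and $A^*\sqrt{\rho_s}=\sqrt\rho$, and $A^*A$ is unitarily equivalent to the transition operator of the proximal sampler with variance $s^2$. By \cite[Theorem 4]{CCSW} and the Poincar\'e inequality \eqref{EqFunctional}, one step of that sampler multiplies the $\chi^2$-divergence from $\rho$ by at most $(1+s^2/\kappa)^{-2}$. Hence
\[
\|A(I-\Pi)\|\le\vartheta:=(1+s^2/\kappa)^{-1/2}.
\]

Let $\tilde\chi(y)=\varphi(\ell_y)$. Where $\tilde\chi>0$, the function $r_y$ satisfies \eqref{EqPrepCond} with $\lambda=s^2$ and $R=\sqrt{8(d+\Lambda)}$. Using the adjoint of the operator in Lemma \ref{LemPrep}, we block-encode at cost $O(\Lambda)$ an operator $\tilde A$ within $Ce^{-\Lambda/2}$ of $\tilde\chi A$. Let $\Pi_s$ be the projection onto $\sqrt{\rho_s}$, and put
\[
A_0=A\Pi+(I-\Pi_s)\tilde\chi A(I-\Pi).
\]
Lemma \ref{LemBasic} gives $\|(1-\tilde\chi)\sqrt{\rho_s}\|\le e^{-\Lambda/2}$. Since $\Pi_sA(I-\Pi)=0$, it follows that $\|\tilde\chi A-A_0\|\le2e^{-\Lambda/2}$. Moreover, $A_0^*A_0$ fixes $\sqrt\rho$ and has norm at most $\vartheta^2$ on the orthogonal complement.

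Let $\mathsf p(t)=T_n(t/\vartheta)/T_n(1/\vartheta)$, where $T_n$ is the Chebyshev polynomial. Then $\mathsf p(1)=1$ and $|\mathsf p|\le1$ on $[-1,1]$. For a suitable even $n=O(\Lambda\sqrt\kappa/s)$, we have $|\mathsf p|\le e^{-\Lambda}$ on $[0,\vartheta]$. By Lemma \ref{LemQSVT},
\[
\|\mathsf p[\tilde A]-\Pi\|\le Cne^{-\Lambda/4}+e^{-\Lambda}\le\epsilon,
\]
and $\mathsf p[\tilde A]$ is block-encoded at cost $O(n\Lambda)$.
\end{proof}

\section{Proofs of Main Results}\label{SecProofs}

We begin with the annealing bound, which follows the scheme of \cite{WA,CLLWZ}.

\begin{proof}[Proof of Theorem \ref{ThmAnneal}]
Put $\alpha_j=\kappa^{-1}(1+d^{-1/2})^j$ and $\lambda_j=\alpha_j-\kappa^{-1}$. Let $M=O(\sqrt d\log(2\kappa d))$ be the first index with $\lambda_M\ge d$. For $0\le j\le M$ let $\rho^{(j)}\propto e^{-V(x)-\lambda_j|x|^2/2}$, and let $\rho^{(M+1)}=N(0,\lambda_M^{-1}I)$.

Let $f(\lambda)=\log\int e^{-V(x)-\lambda|x|^2/2}dx$. Its second derivative is the variance of $|x|^2/2$ under the corresponding density, so \eqref{EqFunctional} gives $f''(\lambda)\le d/(\lambda+\kappa^{-1})^2$. For $j<M$, therefore,
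\[
\log\langle\rho^{(j)}|\rho^{(j+1)}\rangle
=f\Bigl(\frac{\lambda_j+\lambda_{j+1}}2\Bigr)-\frac{f(\lambda_j)+f(\lambda_{j+1})}2
\ge-\frac{(\lambda_{j+1}-\lambda_j)^2d}{8\alpha_j^2}=-\frac18 .
\]
Since $0\le V(x)\le|x|^2/2$, Jensen's inequality gives $\langle\rho^{(M)}|\rho^{(M+1)}\rangle\ge\E_{\rho^{(M+1)}}e^{-V/2}\ge e^{-1/4}$.

Let $\Pi_j$ be the projection onto $\ket{\rho^{(j)}}$. By these bounds, $\mathsf p_\Lambda[\Pi_j\Pi_{j+1}]$ is within $e^{-\Lambda}$ of $\ket{\rho^{(j)}}\bra{\rho^{(j+1)}}$. After rescaling, each $\rho^{(j)}$ satisfies Assumption \ref{AssumeMain}, so Lemma \ref{LemFilter} approximates $\Pi_j$ to within $e^{-\Lambda}$. Take $\Lambda=C\log(\kappa d/\epsilon)$, apply Lemma \ref{LemQSVT}, and compose the resulting $M+1$ operators. This block-encodes an operator within $\epsilon/2$ of $\ket\rho\bra{\rho^{(M+1)}}$ at cost $\Ot(M\sqrt\kappa\,d^{1/4})$. Applying it to the Gaussian state $\ket{\rho^{(M+1)}}$ gives an output with fidelity at least $(1-\epsilon/2)^2\ge1-\epsilon$.
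\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
If $\kappa>d$, then $\sqrt\kappa\,d^{3/4}\le\kappa d^{1/4}$ and Theorem \ref{ThmAnneal} applies. So assume that $\kappa\le d$. We run Algorithm \ref{AlgMain} with
\[
\Lambda=C_0\log(2\kappa d),\qquad s=\frac1{\Lambda\,(d^{1/4}+(\kappa d)^{1/5})},\qquad N=\Bigl\lceil\frac{\kappa\Lambda}s\Bigr\rceil,\qquad\beta=\frac1{\Lambda\sqrt d},
\]
where $C_0$ is a large universal constant. We write $o(1)$ for a quantity that tends to zero as $C_0\to\infty$, uniformly in $V$, $\kappa$ and $d$. We have
\[
\kappa s^4\le\Lambda^{-4},\qquad Ns^6d\le2\Lambda\kappa s^5d\le2\Lambda^{-4},\qquad Ne^{-\Lambda/2}=o(1).
\]
So Lemmas \ref{LemContract} and \ref{LemStep} apply, and both distances in Lemma \ref{LemReverse} are $o(1)$. Since $\E_\mu|z|^2\le2\kappa d$, Lemma \ref{LemContract} gives
\begin{equation}\label{EqForget}
\beta^{-2}\,\E_P\bigl|Z_N(z,\boldsymbol\omega)-Z_N(0,\boldsymbol\omega)\bigr|^2\le C\Lambda^2\kappa d^2e^{-\Lambda/16}=o(1).
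\end{equation}

Let $U_N$ be the result of applying $U\chi$ to the register $z$, $N$ times. We label the new registers $\omega_N,\dots,\omega_1$ in the order of their creation. By \eqref{EqU} and induction,
\begin{equation}\label{EqUN}
(U_N\psi)(z,\boldsymbol\omega)=\Bigl(\prod_{n=1}^N\chi(Z_n)\Bigr)\sqrt{Q(z,\boldsymbol\omega)}\;\frac{\psi(Z_N)}{\sqrt{\mu(Z_N)}} .
\end{equation}
Define $\mathcal F(\hat z)=\|\Pi\,U_N\psi_{\hat z}\|^2$, where $\Pi$ acts on the register $x$. We show that $\mathcal F$ is close to one on average, first when $\hat z\sim\mu$ and then for the point produced by the algorithm.

\emph{An exact classical sample.} Regard $\hat z$ as an extra register, and define the unit vectors
\[
\Psi_0(\hat z,z)=\sqrt{\mu(\hat z)\gamma_\beta(z-\hat z)},\qquad\Psi_1(\hat z,z)=\sqrt{\mu(z)\gamma_\beta(z-\hat z)} .
\]
Then $\E_\mu\mathcal F=\|\Pi\,U_N\Psi_0\|^2$. By Plancherel's theorem and Lemma \ref{LemBasic}(1),
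\[
\|\Psi_0-\Psi_1\|^2=\E_{u\sim\gamma_\beta}\bigl\|\sqrt\mu(\cdot-u)-\sqrt\mu\bigr\|^2\le\beta^2\|\nabla\sqrt\mu\|^2\le\frac{\beta^2d}2=o(1).
\]
By \eqref{EqUN},
\[
U_N\Psi_1=\Bigl(\prod_{n=1}^N\chi(Z_n)\Bigr)\sqrt{Q(z,\boldsymbol\omega)}\,\sqrt{\gamma_\beta\bigl(Z_N(z,\boldsymbol\omega)-\hat z\bigr)} .
\]
The last factor is a unit vector in $\hat z$ for each $(z,\boldsymbol\omega)$. We now make three changes to this expression, in order.
\begin{enumerate}
\item Replace $Q$ by $P$. The squared error is at most $\dH^2(P,Q)\le2\TV(P,Q)=o(1)$.
\item Delete the cutoffs. By Lemma \ref{LemBasic}(1) and the stationarity of $P_*$, the squared error is at most $\TV(P^Z,P_*)+Ne^{-\Lambda}=o(1)$.
\item Replace $Z_N(z,\boldsymbol\omega)$ by $Z_N(0,\boldsymbol\omega)$. By \eqref{EqShift} and \eqref{EqForget}, the error is $o(1)$.
\end{enumerate}
We conclude that $U_N\Psi_0$ is within $o(1)$ of the unit vector
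\[
\sqrt{\rho(x)}\;\cdot\;\Bigl(\gamma(p)\,\gamma_\beta\bigl(Z_N(0,\boldsymbol\omega)-\hat z\bigr)\prod_{n=1}^N\gamma(\omega_n)\Bigr)^{1/2}.
\]
The second factor does not depend on $x$, so this vector is fixed by $\Pi$. Hence $\E_\mu\mathcal F=1-o(1)$.

\emph{The actual classical sample.} The function $\mathcal F$ takes values in $[0,1]$, and by \eqref{EqShift} it is $\beta^{-1}$-Lipschitz. Step 1 of the algorithm produces a point with the law of $Z_N(0,\boldsymbol\omega)$ under $P$. By \eqref{EqForget} and Lemma \ref{LemReverse},
\[
\E\mathcal F(\hat z)\ge\E_P\mathcal F\bigl(Z_N(z,\boldsymbol\omega)\bigr)-o(1)\ge\E_\mu\mathcal F-\TV(P^Z,P_*)-o(1)=1-o(1).
\]

\emph{Accuracy and cost.} We implement Step 3 using Lemma \ref{LemStep}. This block-encodes an operator $\tilde U_N$ with $\|\tilde U_N-U_N\|\le CNe^{-\Lambda/2}=o(1)$. Fix $C_0$ so large that $\E\|\Pi\,\tilde U_N\psi_{\hat z}\|^2\ge\frac34$. In Step 4, use Lemma \ref{LemFilter} to apply an operator $\tilde\Pi$ with $\|\tilde\Pi-\Pi\|\le\epsilon/4$. An attempt succeeds with probability
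\[
\E\|\tilde\Pi\,\tilde U_N\psi_{\hat z}\|^2\ge\frac34-\frac\epsilon2\ge\frac12 .
\]
On the other hand, $\|(I-\Pi)\tilde\Pi\|\le\epsilon/4$. So, conditionally on success, the output has fidelity at least $1-\epsilon^2/8$ with $\ket\rho$. Stopping after at most $\lceil\log_2(2/\epsilon)\rceil$ attempts gives a total error of at most $\epsilon/2+\epsilon^2/8\le\epsilon$.

Since $J=O(\Lambda^2)$, Steps 1--3 of an attempt cost
\[
O(NJ\Lambda)=O\bigl((\kappa d^{1/4}+\kappa^{6/5}d^{1/5})\,\Lambda^5\bigr)
\]
queries. Step 4 costs $\Ot(\sqrt\kappa\,d^{1/4})$. This completes the proof.
\end{proof}

\section{Discussion}\label{SecDisc}

For well-conditioned targets, Theorem \ref{ThmMain} matches the best warm-start bound known to us without using a warm start. We mention three questions that it leaves open.

\subsection{The Optimal Dependence on Dimension}
We prove no lower bound. At fixed $\kappa$, the chain remains close to stationarity for step sizes up to about $d^{-1/5}$. The restriction to $d^{-1/4}$ comes from condition \eqref{EqPrepCond}. In view of \cite{OAI}, it would be interesting to know whether quantum samples require a polynomial number of queries.

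\subsection{Acceleration}
Contraction under shared noise takes time of order $\kappa$, while quantum walks scale as $\sqrt\kappa$. We do not know whether $\Ot(\sqrt\kappa\,d^{1/4})$ queries suffice from a cold start.

\subsection{Erasing the Workspace}
Algorithm \ref{AlgMain} leaves its output nearly unentangled from the registers that were set aside, but it leaves those registers in a state that depends on $V$. This is enough for any application that consumes copies of $\ket\rho$, and Lemma \ref{LemFilter} supplies projections onto $\ket\rho$. It is not enough for preparing a superposition of quantum samples of different targets. Theorem \ref{ThmAnneal} does return its workspace to a fixed state, and we do not know whether this can be done at the cost given in Theorem \ref{ThmMain}.

\appendix

\section{Proof of Lemma \ref{LemQuad}}\label{AppQuad}

Let $n=\lceil\log_2(8/s^2)\rceil$. For $0\le j<n$, use the $n$-point Gauss--Legendre rule on $I_j=[1-2^{-j},\,1-2^{-j-1}]$. On $[1-2^{-n},1]$, use the midpoint rule. Reflect these rules to $[-1,0]$. This gives distinct nodes $\cos t_i\in(-1,1)$ and positive weights $c_i$ with sum $2$. There are $J=2n^2+2$ of them.

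The complex disc centered at the midpoint of $I_j$, with radius three times the half-length of $I_j$, lies in the closed unit disc. There $|\alpha^k|\le1$. By Cauchy's estimates, $\alpha^k$ is within $\sum_{l\ge2n}3^{-l}=\frac32\,9^{-n}$ of a polynomial of degree less than $2n$ on $I_j$. The rule is exact for such polynomials, so its error on $I_j$ is at most $3\cdot9^{-n}|I_j|$. The error on $[1-2^{-n},1]$ is at most $2^{-n}$. The total error is at most $2(3\cdot9^{-n}+2^{-n})\le s^2$.

Finally, $\sin^2t_i\ge1-|\cos t_i|$. Therefore
\[
\sum_ib_i=\sum_i\frac{c_i}{\sin t_i}\le2\Bigl(\sum_{j\ge0}2^{-(j+1)/2}+1\Bigr)\le7 . \qquad\qed
\]

\section{Proof of Lemma \ref{LemPaths}}\label{AppPaths}

Write $\delta=N\,\E_\mu\dH^2(K_1(z,\cdot),K_2(z,\cdot))$. We may assume that $\delta\le1$. Let $(Z_0,\dots,Z_N)\sim P_1$. Let $1+e_n$ be the square root of the density at $Z_n$ of the absolutely continuous part of $K_2(Z_{n-1},\cdot)$ with respect to $K_1(Z_{n-1},\cdot)$. Put $h_n=\dH^2(K_1(Z_{n-1},\cdot),K_2(Z_{n-1},\cdot))$. Then
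\[
\E[e_n\mid Z_0,\dots,Z_{n-1}]=-\tfrac12h_n,\qquad\E[e_n^2\mid Z_0,\dots,Z_{n-1}]\le h_n,\qquad\sum_n\E h_n=\delta .
\]
Splitting $\sum_ne_n$ into a martingale and its drift gives $\E|\sum_ne_n|\le\sqrt\delta+\delta/2$.

Let $Y=\prod_n(1+e_n)$. We claim that
\[
(1-Y)_+\le\Bigl|\sum_ne_n\Bigr|+4\sum_ne_n^2 .
\]
If some $e_n<-\frac12$, then the right side exceeds one. Otherwise $\log(1+e_n)\ge e_n-e_n^2$ for every $n$, and so $Y\ge1+\sum_ne_n-\sum_ne_n^2$. This proves the claim. Therefore
\[
\TV(P_1,P_2)=\E(1-Y^2)_+\le2\,\E(1-Y)_+\le2\sqrt\delta+9\delta\le11\sqrt\delta . \qquad\qed
\]

\end{document}
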